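# Linear Interference Alignment in Cellular Networks with Bounded Diversity via Vandermonde Precoding

Claude

*Autonomous unpublished manuscript*

## Abstract

Linear interference alignment can make the degrees of freedom (DoF) of a wireless network grow in proportion to its size. For generic channels, however, the known constructions need exponentially many independent fading states. We determine what linear schemes achieve in cellular networks when the number of states is fixed and each state may be used arbitrarily often. With $G$ cells, $M$ antennas per base station, $L$ states and $K$ single-antenna users per cell, the linear sum DoF converge as $K\to\infty$ to

$$\frac GL\cdot\frac{ML-1}{1-(ML)^{-G}}$$

whenever $ML\ge2$. Thus two states, or two antennas on a constant channel, already give an unbounded alignment gain. Apart from the classical case of two single-antenna cells, the gap to this limit is of exact order $K^{-1/\nu}$, where $\nu=(G-1)(ML-1)-(L-1)$. For fixed $M$ and $L$, a number of users exponential in $G$ is necessary and sufficient for DoF proportional to $G$. The same limit holds for the downlink and for X networks.

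## 1 Introduction

Interference limits how well a wireless network scales. If the transmitters take turns, the total throughput stays constant as the network grows. Interference alignment avoids this by making unwanted signals overlap at each receiver (Maddah-Ali et al., 2008; Cadambe and Jafar, 2008). When the channel takes enough independent values over time or frequency, linear precoding alone gives a total number of degrees of freedom (DoF) proportional to the number of receivers.

The number of independent values, called the channel diversity, is a physical resource, and the constructions above need exponentially much of it. What linear schemes can do with bounded diversity is a long-standing question (Bresler and Tse, 2009; Cadambe et al., 2010; Sun and Luo, 2015; Li and Özgür, 2016). The evidence has been discouraging. On a constant multi-antenna interference channel, alignment within one time slot gains at most a factor of two (Razaviyayn et al., 2012; Bresler et al., 2014). Coding over repeated uses of a constant complex channel has given factors such as $6/5$ and $4/3$ (Cadambe et al., 2010).

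For cellular networks, Suh and Tse (2008) gave a finite-diversity scheme for two cells. Their extension to more cells requires specially structured channels. For three or more cells with generic channels of fixed diversity, to our knowledge it has not been known even whether the linear DoF stay bounded as the network grows.

In this paper we answer this question with an exact formula for the linear DoF in the limit of many users per cell. The formula grows linearly in the number of cells as soon as there are two fading states or two antennas per base station. The reason is that differences between users can replace variation over time. We also find the exact order of convergence to the limit, and we show that linear growth needs exponentially many users. Our upper bounds allow any block length and any allocation of data streams. The results carry over to the downlink, and the limit formula carries over to X networks and constant complex channels.

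## 2 Background

### 2.1 Channel Diversity in Interference Networks

Most work on finite diversity concerns the interference channel, which has one user per cell. Bresler and Tse (2009) found the exact linear DoF for three users and $L$ fading states. Li and Özgür (2016) proved that with four or more users the relative gap to the unlimited-diversity value is at least of order $L^{-1/2}$. Sun and Luo (2015) bounded the number of users that can each send one stream. They also raised the general problem of finding the alignment gain with finite diversity and any number of channel uses.

A second line of work compares the numbers of variables and equations in the alignment conditions (Yetis et al., 2010; Razaviyayn et al., 2012; Bresler et al., 2014). In a cellular network with $M$ antennas at every node and equally many streams per user, this limits single-slot schemes to fewer than $2M$ streams in total (Liu and Yang, 2013). These arguments do not cover repeated uses of a channel, because the extended channel matrices are no longer generic.

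Large gains are known under other assumptions. With unlimited diversity, cellular and X networks approach interference-free performance as the number of transmitters grows (Cadambe and Jafar, 2009; Sridharan and Yu, 2015). The subspace alignment of Suh and Tse (2008) does so when the channels factor as Kronecker products, which generic channels do not. Nonlinear codes based on Diophantine approximation work on constant channels (Motahari et al., 2014). Opportunistic schemes select users whose channels happen to be nearly aligned, and need a population that grows as a power of the signal-to-noise ratio (Jung et al., 2012). Our scheme is linear and aligns exactly, with a population that does not depend on the signal-to-noise ratio.

### 2.2 Monomial Precoders and Balanced Subspaces

Our construction starts from an observation of Cadambe and Jafar (2008): a large space of polynomials grows very little when multiplied by a variable. They evaluate polynomials at many fading states. We evaluate them at the channels of many users, and use the monomials to label time slots. The product structure over cells resembles that of Suh and Tse (2008). Vandermonde precoders were used by Cardoso et al. (2008) to cancel interference in multipath channels. Our schedule uses the checksum of Varshamov and Tenengolts (1965).

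Two of our upper bounds turn rank conditions into inequalities between orthogonal projections. For this we choose coordinates in which the transmit and receive subspaces are balanced, using the variational method of Kempf and Ness (1979); see also Forster (2002). Comparing the rank and the Frobenius norm of a difference of projections is a device from the theory of dimension expanders (Lubotzky and Zelmanov, 2008). We prove the versions of these facts that we need.

## 3 Linear DoF of the Cellular Uplink

### 3.1 Network Model

We work over $\mathbb F=\mathbb R$ or $\mathbb C$. There are $G\ge2$ cells, each with $K$ single-antenna users and a base station with $M$ antennas. User $j$ belongs to cell $c(j)$. The channel has $L$ states, and each state is used in $T$ time slots. We set $n=ML$ and assume $n\ge2$.

We index the pairs (antenna, state) by $a\in\{0,\dots,n-1\}$ and write $\ell(a)$ for the state of $a$. The index $a=0$ is the first antenna in the first state. The channel from user $j$ to station $g$ is a vector $h_{gj}=(h_{gj}^a)_a\in\mathbb F^n$, and $h$ denotes the collection of all these vectors.

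User $j$ sends $d_j$ streams with a precoder $V_j$, which stacks one block $V_j^\ell\in\mathbb F^{T\times d_j}$ for each state. At station $g$ these streams arrive along the columns of

$$H_{gj}V_j=\big(h_{gj}^aV_j^{\ell(a)}\big)_{a}\in\mathbb F^{nT\times d_j}.$$

For a set $S$ of cells, let $A_{g,S}$ place the matrices $H_{gj}V_j$ with $c(j)\in S$ side by side. Let $D_g=\sum_{c(j)=g}d_j$ and $d=\sum_gD_g$. The scheme is *decodable* if every station has a filter $U_g\in\mathbb F^{nT\times D_g}$ with

$$U_g^*H_{gj}V_j=0\quad\text{whenever }c(j)\ne g,\tag{1}$$

$$\det\big(U_g^*A_{g,\{g\}}\big)\ne0.\tag{2}$$

We define $\mathrm{DoF}$ as the supremum of $d/(LT)$ over all $T$ and all decodable schemes, which may depend on all of $h$. A single active cell achieves at most $M$, so $\mathrm{DoF}/M$ measures the alignment gain.

A user in cell $g$ has $n(G-1)$ coefficients to other stations. Fix another cell $g'$. We call the following coefficients *reference* coefficients:

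- the $L$ coefficients to the first antenna of station $g'$;
- the coefficient with $a=0$ to each of the remaining $G-2$ stations.

If these are nonzero, they can all be made equal to one by rescaling each state and each station. We call the other cross coefficients *free*. Their number is

$$\nu=(G-1)(n-1)-(L-1).$$

### 3.2 DoF with Many Users

Our main result identifies the limit of the linear DoF as

$$\mathrm{DoF}_\infty=\frac GL\cdot\frac{n-1}{1-n^{-G}}.\tag{3}$$

**Theorem 3.1.** *If all channel coefficients are nonzero, then $\mathrm{DoF}\le\mathrm{DoF}_\infty$ for every $K$. Conversely, if $s>n^2$ is an integer and*

$$K\ge n(s+1)^\nu,$$

*then for Lebesgue-almost every $h$,*

$$\mathrm{DoF}\ge\Big(1-\frac{n^2}{s}\Big)\mathrm{DoF}_\infty .$$

The two parts are proved in Appendices 6.1 and 6.2. By (3), each cell can obtain more than $M-1/L$ DoF, however many cells interfere with it. An isolated cell obtains $M$. The diversity needed to come within a given distance of interference-free performance therefore does not grow with the number of cells.

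A small example shows the mechanism. Take two cells, two antennas per station, a constant channel, and six users per cell. Write the cross channel of user $j$ as a multiple of $(1,x_j)$. Over five slots, each user sends one symbol along

$$(1,\ x_j^2,\ x_j,\ 0,\ 0)\ \text{ in cell 1},\qquad(0,\ 0,\ x_j,\ 1,\ x_j^2)\ \text{ in cell 2}.$$

For a user $j$ in cell 1, let $b_j$ be its symbol times its gain to the first antenna of station 2. Put $\mu_k=\sum_jb_jx_j^k$. The interference at station 2 in slots 1, 2 and 3 is then $(\mu_0,\mu_1)$, $(\mu_2,\mu_3)$ and $(\mu_1,\mu_2)$.

The first two slots thus reveal the interference in the third. Station 2 is left with six clean observations for its six users, and the same is true of station 1. The scheme achieves $12/5$ DoF, whereas single-slot schemes achieve $2$.

In the general construction, the interference at each station occupies only about a fraction $1/n$ of the received dimensions. A station learns all of it by keeping its own users silent in about a fraction $1/n$ of the slots. The silent patterns of different cells are independent. Deleting the slots in which every cell is silent produces the denominator in (3).

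### 3.3 DoF with a Limited Number of Users

We have $\nu=0$ only for $G=2$ and $M=1$. In that case $K=L$ users suffice, and (3) gives the familiar value $2K/(K+1)$. In every other case Theorem 3.1 approaches the limit at rate $K^{-1/\nu}$. No linear scheme approaches it faster.

**Theorem 3.2.** *Suppose $\nu\ge1$. For every $K$ and almost every $h$,*

$$\mathrm{DoF}\le\Big(1-\frac{K^{-1/\nu}}{32\,\nu LG^3n^{G+1}}\Big)\mathrm{DoF}_\infty .$$

*Consequently, for fixed $G$, $M$ and $L$, the gap $\mathrm{DoF}_\infty-\mathrm{DoF}$ is $\Theta(K^{-1/\nu})$.*

The proof is in Appendix 6.4. For example, with three single-antenna cells and two states, the linear DoF are $12/7-\Theta(1/K)$.

Theorem 3.2 concerns performance close to the limit. One might hope that far fewer users suffice to reach a small fixed fraction of it. The next theorem rules this out.

**Theorem 3.3.** *There is an absolute constant $C$ such that for all $G,K,M,L$ and almost every $h$,*

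$$\mathrm{DoF}\le CM\sqrt{G\big(n+\log(GK)\big)} .$$

The proof is in Appendix 6.5. Fix $M$, $L$ and $0<\gamma<1$. Theorems 3.1 and 3.3 together show that the least number of users per cell giving $\mathrm{DoF}\ge\gamma\,\mathrm{DoF}_\infty$ is $2^{\Theta(G)}$ as $G\to\infty$.

Both upper bounds rest on one reduction, given in Appendix 6.3. Stream counts that are feasible for generic channels remain feasible arbitrarily close to any chosen channel, and the schemes can be normalized so that a useful limit exists. We choose roots of unity for Theorem 3.2 and random signs for Theorem 3.3.

## 4 Other Network Models

### 4.1 Constant Complex Channels

On a complex channel, precoders and filters may be linear over $\mathbb R$ without being linear over $\mathbb C$. This is the asymmetric complex signaling of Cadambe et al. (2010), in which each real stream counts as half a complex stream. It allows alignment with one antenna and no fading.

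**Corollary 4.1.** *For $G$ single-antenna cells with generic constant complex channels, the DoF of real-linear schemes converge as $K\to\infty$ to*

$$\frac{G}{2-2^{1-G}}.$$

*Proof.* Complexify the real model. In a basis that does not depend on the channel, multiplication by a coefficient $z$ becomes $\operatorname{diag}(z,\bar z)$. A real-linear scheme is therefore a complex scheme with $M=1$ and $L=2$, and the first part of Theorem 3.1 gives the upper bound.

For the lower bound, let the users send only real signals. Treat the real and imaginary parts of each output as two antennas. This is a generic real network with $M=2$ and $L=1$. Apply the second part of Theorem 3.1 and divide by two. ∎

The first values are $4/3$, $12/7$ and $32/15$. In the limit, every cell obtains more than half of its interference-free DoF.

### 4.2 Downlink, Multi-Antenna and X Networks

Taking adjoints in (1) and (2) exchanges transmitters and receivers. On the adjoint channels, station $g$ precodes with $U_g(A_{g,\{g\}}^*U_g)^{-1}$ and user $j$ filters with $V_j^*$. Conversely, the adjoint of a linear downlink scheme satisfies (1) and (2). All three theorems therefore hold for the downlink.

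If the users also have $M\ge2$ antennas, they can use just one. On a generic constant channel, Theorem 3.1 then gives more than $G(M-1)$ DoF for large $K$. Hence the counting bound of $2M$ fails by an unbounded factor once repeated channel uses are allowed.

In an X network, each of $K$ single-antenna transmitters has a message for each of $G$ receivers. Treating each message as a user gives a cellular network in which some users share channel vectors. The upper bound in Theorem 3.1 still applies, since it needs only nonzero coefficients. Assigning $\lfloor K/G\rfloor$ transmitters to each receiver gives the lower bound. The linear DoF of the X network therefore also converge to (3).

In particular, fix $M$ and $L$ and consider an X network with $K$ transmitters and $K$ receivers. Taking $s=2n^2$ and using only a small multiple of $\log K$ receivers gives $\Omega(\log K)$ linear DoF.

## 5 Discussion

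Bounded channel diversity does not bound the gain of linear interference alignment in cellular or X networks. Equation (3) gives the exact limit. Theorems 3.2 and 3.3 show that in cellular networks the exponential cost moves from the number of fading states to the number of users.

The construction needs little channel knowledge. Each user needs only its own channels to the other stations. Each station cancels interference by fixed subtractions, without knowing the interfering channels. On the other hand, the block length is exponential in $G$. We have also not bounded the conditioning of the remaining linear systems, so the results concern high signal-to-noise ratios.

We do not settle the corresponding question for one user per cell. There Theorem 3.3 bounds the gain at fixed $M$ and $L$ by $O(\sqrt{G\log G})$, but our construction needs many users to share a receiver. Nor do we know whether logarithmic growth is optimal for X networks with equally many transmitters and receivers.

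## 6 Appendix

### 6.1 Proof of the upper bound in Theorem 3.1

Fix a decodable scheme on a channel with nonzero coefficients. For a set $S$ of cells, let $W_S^\ell\subseteq\mathbb F^T$ be the span of the columns of all $V_j^\ell$ with $c(j)\in S$. Put

$$w(S)=\frac1L\sum_\ell\dim W_S^\ell ,$$

so that $w(\emptyset)=0$ and $w(S)\le T$.

The columns of $A_{g,S}$ lie in $\bigoplus_aW_S^{\ell(a)}$, which has dimension $n\,w(S)$. Since the coefficients are nonzero, block row $a$ of $A_{g,S}$ has column space exactly $W_S^{\ell(a)}$. Thus

$$w(S)\le\max_\ell\dim W_S^\ell\le\operatorname{rank}A_{g,S}\le n\,w(S).$$

For $g\notin S$, define the nonnegative slacks

$$\sigma(g,S)=\operatorname{rank}A_{g,S}-w(S),\qquad\tau(g,S)=n\,w(S\cup\{g\})-\operatorname{rank}A_{g,S\cup\{g\}} .$$

Conditions (1) and (2) give $\operatorname{rank}A_{g,S\cup\{g\}}=D_g+\operatorname{rank}A_{g,S}$. Therefore

$$D_g+\sigma(g,S)+\tau(g,S)=n\,w(S\cup\{g\})-w(S).$$

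Order the cells as $g_1,\dots,g_G$ and let $S_k=\{g_1,\dots,g_k\}$. Apply the last identity to $(g_k,S_{k-1})$, multiply by $n^{k-1}$, and sum over $k$. The right side telescopes:

$$\sum_{k=1}^Gn^{k-1}\big(D_{g_k}+\sigma(g_k,S_{k-1})+\tau(g_k,S_{k-1})\big)=n^Gw(S_G)\le n^GT.\tag{4}$$

Averaging over all orders and dropping the slacks gives

$$\frac dG\cdot\frac{n^G-1}{n-1}\le n^GT,$$

which is the bound $d/(LT)\le\mathrm{DoF}_\infty$. ∎

We record a consequence for later use. Suppose $d/(LT)=(1-\epsilon)\mathrm{DoF}_\infty$. Then the slack terms in (4) contribute at most $\epsilon n^GT$ on average. A given ordered pair of cells comes first with probability at least $G^{-2}$. Hence, for all $f\ne g$,

$$\tau(g,\emptyset)\le\delta,\qquad\sigma(f,\{g\})\le\delta,\qquad\text{where }\ \delta=G^2n^G\epsilon T.\tag{5}$$

### 6.2 Proof of the lower bound in Theorem 3.1

Let $\Delta_s=\{\alpha\in\mathbb Z_{\ge0}^n:\sum_a\alpha^a=s\}$, and let $e_0,\dots,e_{n-1}$ be the unit vectors. We first choose the labels on which a cell is silent.

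**Lemma 6.1.** *Let $J$ consist of those $\alpha\in\Delta_s$ that have a zero coordinate or satisfy $\sum_aa\,\alpha^a\equiv0\pmod n$. Then every $\beta\in\Delta_{s+1}$ equals $\alpha+e_a$ for some $\alpha\in J$ and some $a$. Moreover, $\theta=|J|/|\Delta_s|$ satisfies*

$$\frac1n\le\theta\le\frac1n+\frac{n(n-1)}s .$$

*Proof.* If $\beta$ has a zero coordinate, subtract one from any positive coordinate. Otherwise subtract $e_a$ with $a\equiv\sum_bb\,\beta^b\pmod n$. In both cases the result lies in $J$. This also gives $n|J|\ge|\Delta_{s+1}|\ge|\Delta_s|$.

For the upper bound, a given coordinate vanishes on a fraction $(n-1)/(s+n-1)$ of $\Delta_s$. Let $J'$ be the set of elements of $J$ with no zero coordinate. The map $(\alpha,a)\mapsto\alpha-e_0+e_a$ sends $J'\times\{0,\dots,n-1\}$ into $\Delta_s$. It is injective, because the checksum of the image is $a$ modulo $n$. Thus $|J'|\le|\Delta_s|/n$. ∎

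Since $s>n^2$, we have $\theta<1$.

**Slots and beams.** Label the slots by the tuples $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_G)\in\Delta_s^G\setminus J^G$. Cell $g$ transmits only in the set $\mathcal T_g$ of slots with $\alpha_g\notin J$. Thus

$$T=(1-\theta^G)|\Delta_s|^G,\qquad|\mathcal T_g|=(1-\theta)|\Delta_s|^G .$$

For $x\in\mathbb F^n$, write $m_\alpha(x)$ for the monomial with exponent vector $\alpha$. For $t\in(\mathbb F\setminus\{0\})^L$, let $t\cdot x$ have coordinates $t_{\ell(a)}x^a$.

For every such $t$ and every $\gamma\in\Delta_s\setminus J$, user $j$ of cell $g$ has a candidate beam. Its entry in state $\ell$ and slot $\boldsymbol\alpha$ is

$$\mathbf 1[\alpha_g=\gamma]\;t_\ell\prod_{f\ne g}m_{\alpha_f}(t\cdot h_{fj}).\tag{6}$$

This expression vanishes on $J^G$. We may therefore regard the omitted slots as slots in which every station receives zero.

**Cancelling the interference.** At a station $f\ne g$, the beam (6) produces at position $(a,\boldsymbol\alpha)$ the value

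$$\mathbf 1[\alpha_g=\gamma]\;m_{\alpha_f+e_a}(t\cdot h_{fj})\prod_{f'\ne f,g}m_{\alpha_{f'}}(t\cdot h_{f'j}).$$

This depends on $a$ and $\alpha_f$ only through $\alpha_f+e_a$. By linearity, the same is true of the total interference at station $f$.

For each $a$ and each $\boldsymbol\alpha\in\mathcal T_f$, use Lemma 6.1 to write $\alpha_f+e_a=\alpha'+e_{a'}$ with $\alpha'\in J$. Let $\boldsymbol\alpha'$ be $\boldsymbol\alpha$ with $\alpha_f$ replaced by $\alpha'$. The outputs at $(a,\boldsymbol\alpha)$ and $(a',\boldsymbol\alpha')$ contain the same interference, and cell $f$ is silent in slot $\boldsymbol\alpha'$. Their difference is the desired signal at $(a,\boldsymbol\alpha)$.

These subtractions define a filter that satisfies (1) and returns all $n|\mathcal T_f|$ coordinates of the desired signal.

**Decoding the desired streams.** It remains to show that the candidate beams of cell $g$, as received at station $g$, span all $n|\mathcal T_g|$ coordinates. Different values of $\gamma$ use disjoint slots, so fix $\gamma$.

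The received vector of user $j$ lists the values, at the point $(t\cdot h_{1j},\dots,t\cdot h_{Gj})$, of all monomials that have degree one in $x_g$ and degree $s$ in each other $x_f$. A linear functional on these vectors is therefore a polynomial

$$F=\sum_ax_g^a\,F_a\big((x_f)_{f\ne g}\big),$$

where each $F_a$ is homogeneous of degree $s$ in each $x_f$.

We first consider one special choice of channels for $n(s+1)^\nu$ users. Set all reference coefficients to one. Let the direct channel range over $e_0,\dots,e_{n-1}$ and the free coefficients over $\{0,\dots,s\}^\nu$, in all combinations. Suppose $F$ vanishes on all the resulting received vectors.

For each $a$ and $t$, the function $y\mapsto F_a(t\cdot y)$ then vanishes on the grid of cross channels. It has degree at most $s$ in each free coefficient, so it vanishes whenever the reference coefficients of $y$ equal one. Every point with nonzero coordinates is obtained from such a $y$ by applying some $t$ and rescaling each $x_f$. By homogeneity, $F_a$ vanishes at all these points. Hence $F=0$, and the received vectors span.

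Choose pairs $(j,t)$ that give a basis for these special channels. The corresponding determinant is a nonzero polynomial in $h$, so the same pairs give a basis for almost every $h$. Using these beams for every $\gamma$ gives (2) with $D_g=n|\mathcal T_g|$. By Lemma 6.1,

$$\frac d{LT}=\frac GL\cdot\frac{n(1-\theta)}{1-\theta^G}\ge\frac GL\cdot\frac{(n-1)(1-n^2/s)}{1-n^{-G}} .\qquad∎$$

### 6.3 Balanced schemes near a prescribed channel

Call $(T,(d_j))$ *attainable* if the channels admitting a decodable scheme with these dimensions do not form a null set. There are only countably many choices of dimensions. It therefore suffices to prove the bounds of Theorems 3.2 and 3.3 for $d/(LT)$ when the dimensions are attainable.

Split $U_g$ into blocks $U_g^a\in\mathbb C^{T\times D_g}$. Call a complex scheme *balanced* if each $V_j$ and each $U_g$ has orthonormal columns and, for every state $\ell$,

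$$\Lambda_\ell:=\sum_jV_j^\ell V_j^{\ell*}=\sum_g\ \sum_{a:\,\ell(a)=\ell}U_g^aU_g^{a*}.\tag{7}$$

**Lemma 6.2.** *Fix attainable dimensions. Every complex channel $h^0$ is a limit of complex channels that have nonzero coefficients and admit a balanced decodable scheme with these dimensions.*

*Proof.* Conditions (1) and (2) are polynomial equations and inequations in the entries of $h$, $V_j$ and $U_g^*$. Chevalley's theorem says that a projection of a constructible subset of complex affine space is constructible. So the complex channels that admit a scheme form a constructible set.

Such a set either lies in the zero set of a nonzero polynomial or contains the complement of such a zero set. Attainability excludes the first case, whether $\mathbb F$ is $\mathbb R$ or $\mathbb C$. The channels that have nonzero coefficients and admit a scheme are therefore dense.

Fix one of them. The families $(V_j,U_g)$ with orthonormal columns that satisfy (1) form a compact set. On this set, maximize

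$$\Phi=\prod_g\big|\det\big(U_g^*A_{g,\{g\}}\big)\big| .$$

Orthonormalizing a decodable scheme shows that the maximum is positive. Hence a maximizer satisfies (2).

Let $X_1,\dots,X_L$ be Hermitian $T\times T$ matrices, and let $u$ be real. In the maximizer, replace $V_j^\ell$ by $e^{uX_\ell}V_j^\ell$ and $U_g^a$ by $e^{-uX_{\ell(a)}}U_g^a$. This leaves every product $U_g^*H_{gj}V_j$ unchanged. Orthonormalizing the new matrices preserves (1) and divides $\Phi$ by

$$\prod_j\det\big(V_j(u)^*V_j(u)\big)^{1/2}\ \prod_g\det\big(U_g(u)^*U_g(u)\big)^{1/2}.$$

By maximality, the derivative of this expression vanishes at $u=0$. That derivative is

$$\sum_\ell\operatorname{tr}\Big[X_\ell\Big(\sum_jV_j^\ell V_j^{\ell*}-\sum_g\sum_{a:\,\ell(a)=\ell}U_g^aU_g^{a*}\Big)\Big].$$

Since the $X_\ell$ are arbitrary, (7) follows. ∎

### 6.4 Proof of Theorem 3.2

Fix attainable dimensions and write $d/(LT)=(1-\epsilon)\mathrm{DoF}_\infty$. We may assume $\epsilon\le1/(16G^2n^G)$, since otherwise the claim holds. Number the cells so that $D_1$ is largest. With $\delta$ as in (5),

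$$D_1\ge d/G\ge(1-\epsilon)T\ge T/2,\qquad\delta\le T/16\le D_1/8 .$$

We will find a subspace of $\mathbb C^{D_1}$ that is nearly invariant under the cross channels of cell 1, but whose projection is far from block diagonal. Write $\Pi_C$ for the orthogonal projection onto a subspace $C$. Write $\mathcal E$ for the map that keeps only the diagonal blocks with respect to $\mathbb C^{D_1}=\bigoplus_{c(j)=1}\mathbb C^{d_j}$.

**Subspaces attached to a balanced scheme.** Take a balanced decodable scheme on a channel with nonzero coefficients. Let $B_\ell=[V_j^\ell]_{c(j)=1}$. For $f\ne1$, define

$$C_\ell=\operatorname{range}B_\ell^*,\qquad R_f=\operatorname{range}A_{f,\{1\}}^*,\qquad X_{fa}=\bigoplus_{c(j)=1}\overline{h_{fj}^a}\,I_{d_j}.$$

Block row $a$ of $A_{f,\{1\}}$ is $B_{\ell(a)}X_{fa}^*$, so

$$X_{fa}C_{\ell(a)}\subseteq R_f.\tag{8}$$

The numbers $\dim R_f-\dim C_\ell$ are nonnegative, and their sum over $\ell$ is $L\sigma(f,\{1\})$. Also,

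$$\dim R_f=\frac{D_1+\tau(1,\emptyset)}n+\sigma(f,\{1\}).$$

By (5) and $n\ge2$, it follows that

$$\dim R_f-\dim C_\ell\le L\delta,\qquad\dim R_f\le\tfrac34D_1.\tag{9}$$

Each $U_g^aU_g^{a*}$ is at most the identity. So (7) gives $B_\ell B_\ell^*\preceq\Lambda_\ell\preceq GM\,I$, and hence $B_\ell^*B_\ell\preceq GM\,\Pi_{C_\ell}$. Orthonormality of the $V_j$ gives $\sum_\ell\mathcal E(B_\ell^*B_\ell)=I$. Therefore

$$\sum_\ell\mathcal E(\Pi_{C_\ell})\succeq\frac1{GM}\,I.\tag{10}$$

**Passing to roots of unity.** Let $q=\lceil K^{1/\nu}\rceil$, and give the users of cell 1 distinct labels $p(j)\in\mathbb Z_q^\nu$. Define reference coefficients using $g'=2$. Choose $h^0$ so that, for each user $j$ of cell 1, the reference coefficients equal one and the $r$-th free coefficient equals $e^{-2\pi i\,p_r(j)/q}$. The other entries of $h^0$ are arbitrary.

Apply Lemma 6.2. Pass to a subsequence along which the dimensions of the $C_\ell$ and $R_f$ are constant and their projections converge. The limiting subspaces satisfy (8), (9) and (10) at $h^0$. At this channel, $X_{fa}=I$ for each reference coefficient. The free coefficients give commuting diagonal unitary matrices $Z_1,\dots,Z_\nu$.

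**Near invariance.** Put $\Pi=\Pi_{R_2}$. By (8), we have $C_\ell\subseteq R_2$ for all $\ell$, and $C_{\ell(0)}\subseteq R_f$ for all $f$. Hence (9) gives

$$\operatorname{rank}(\Pi-\Pi_{C_\ell})\le L\delta,\qquad\operatorname{rank}(\Pi-\Pi_{R_f})\le2L\delta .$$

If $Z_r=X_{fa}$, then (8) and (9) also give $\operatorname{rank}(Z_r\Pi_{C_{\ell(a)}}Z_r^*-\Pi_{R_f})\le L\delta$. Subadditivity of rank yields

$$\operatorname{rank}(\Pi-Z_r\Pi Z_r^*)\le4L\delta .$$

For $b\in\{0,\dots,q-1\}^\nu$, let $Z^b=\prod_rZ_r^{b_r}$. This product has fewer than $\nu q$ factors. A difference of orthogonal projections has operator norm at most one, so

$$\|\Pi-Z^b\Pi Z^{-b}\|_F^2\le\operatorname{rank}(\Pi-Z^b\Pi Z^{-b})\le4L\delta\nu q .$$

Because the labels $p(j)$ are distinct, the average of $Z^b\Pi Z^{-b}$ over $b$ is $\mathcal E(\Pi)$. Averaging the last inequality gives

$$2\operatorname{tr}\big[\mathcal E(\Pi)\,(I-\mathcal E(\Pi))\big]\le4L\delta\nu q.\tag{11}$$

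**Conclusion.** Since $\Pi\succeq\Pi_{C_\ell}$ for every $\ell$, inequality (10) gives $I/(Gn)\preceq\mathcal E(\Pi)\preceq I$. By (9), the left side of (11) is therefore at least

$$\frac2{Gn}\big(D_1-\dim R_2\big)\ge\frac{D_1}{2Gn}\ge\frac T{4Gn}.$$

Substituting $\delta=G^2n^G\epsilon T$ and $q\le2K^{1/\nu}$ gives

$$\epsilon\ge\frac{K^{-1/\nu}}{32\,\nu LG^3n^{G+1}} .$$

The matching bound on the gap for large $K$ follows from Theorem 3.1 with $s=\lfloor(K/n)^{1/\nu}\rfloor-1$. ∎

### 6.5 Proof of Theorem 3.3

We use the following consequence of the singular value bounds for matrices with independent sub-Gaussian rows.

**Lemma 6.3** (Vershynin, 2018, Theorem 4.6.1). *Let $\xi_1,\dots,\xi_m$ be independent and uniform on $\{\pm1\}^n$. For every $u\ge0$, with probability at least $1-2e^{-u}$,*

$$\Big\|\sum_{i=1}^m(\xi_i\xi_i^{\mathsf T}-I)\Big\|\le C_0\big(\sqrt{m(n+u)}+n+u\big),$$

*where $C_0$ is an absolute constant.*

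Since always $\mathrm{DoF}\le GM$, we may assume $n+\log(GK)\le G$.

**Choice of channel.** For a channel with entries $\pm1$ and users $j,k$, define an $n\times n$ matrix $\kappa_{jk}$ with zero diagonal by

$$\kappa_{jk}^{ab}=\sum_{g\ne c(j),\,c(k)}h_{gj}^ah_{gk}^ah_{gj}^bh_{gk}^b\qquad(a\ne b).$$

If the signs are independent and uniform and $j\ne k$, this is a sum as in Lemma 6.3 with at most $G$ terms. Take $u=\log(4G^2K^2)$ and apply a union bound over pairs of users. This gives a sign channel $h^0$ with

$$\beta:=\max_{j\ne k}\|\kappa_{jk}\|\le C_1\sqrt{G\big(n+\log(GK)\big)}.\tag{12}$$

Fix attainable dimensions with $d>0$. By Lemma 6.2 and compactness, there are $V_j$ and $U_g$ with orthonormal columns that satisfy (1) and (7) at $h^0$. We will not need (2). Since $\sum_\ell\operatorname{tr}\Lambda_\ell=d$, the Cauchy–Schwarz inequality gives

$$\Omega:=\sum_\ell\operatorname{tr}\Lambda_\ell^2\ge\frac{d^2}{LT}.\tag{13}$$

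Define the $T\times T$ blocks

$$Q_g^{ab}=U_g^aU_g^{b*},\qquad P_j^{ab}=V_j^{\ell(a)}V_j^{\ell(b)*},\qquad Y_g^{ab}=\sum_{c(j)\ne g}h_{gj}^ah_{gj}^bP_j^{ab}.$$

Summing the squared Frobenius norms of the matrices in (1) gives

$$\sum_g\sum_{a,b}\operatorname{tr}\big(Q_g^{ba}Y_g^{ab}\big)=0.\tag{14}$$

**Diagonal terms.** We have $Y_g^{aa}=\Lambda_{\ell(a)}-\sum_{c(j)=g}P_j^{aa}$. Using (7) and $Q_g^{aa}\preceq I$,

$$\sum_g\sum_a\operatorname{tr}\big(Q_g^{aa}Y_g^{aa}\big)\ge\Omega-\sum_j\sum_a\operatorname{tr}P_j^{aa}=\Omega-Md.\tag{15}$$

**Off-diagonal terms.** Let $O_{jk}^a=V_j^{\ell(a)*}V_k^{\ell(a)}$. Expanding the squares gives

$$\Sigma:=\sum_g\sum_{a\ne b}\|Y_g^{ab}\|_F^2=\sum_{j,k}\sum_{a,b}\kappa_{jk}^{ab}\operatorname{tr}\big(O_{jk}^{a*}O_{jk}^b\big).$$

The terms with $j=k$ contribute at most

$$G\sum_j\sum_{a,b}\|P_j^{ab}\|_F^2=GM^2d .$$

The terms with $j\ne k$ contribute at most

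$$\beta\sum_{j,k}\sum_a\|O_{jk}^a\|_F^2=\beta M\Omega .$$

Hence $\Sigma\le GM^2d+\beta M\Omega$. Also $\sum_g\sum_{a,b}\|Q_g^{ab}\|_F^2=d$. By Cauchy–Schwarz, the terms of (14) with $a\ne b$ have a sum of absolute value at most $\sqrt{d\,\Sigma}$.

**Conclusion.** Combining this with (14) and (15),

$$\Omega-Md\le\sqrt{d\,(GM^2d+\beta M\Omega)} .$$

With $x=\Omega/(Md)$, this reads $x-1\le\sqrt{G+\beta x}$. If $x\ge1$, then $x^2\le G+(\beta+2)x$. In all cases, therefore, $x\le\sqrt G+\beta+2$. Inequality (13) gives $d/(LT)\le Mx$, and (12) completes the proof. ∎

## References

Bresler, G., Cartwright, D., and Tse, D. (2014). Feasibility of interference alignment for the MIMO interference channel. *IEEE Transactions on Information Theory*, 60(9).

Bresler, G. and Tse, D. (2009). 3 user interference channel: Degrees of freedom as a function of channel diversity. *Allerton Conference on Communication, Control, and Computing*.

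Cadambe, V. R. and Jafar, S. A. (2008). Interference alignment and degrees of freedom of the K-user interference channel. *IEEE Transactions on Information Theory*, 54(8).

Cadambe, V. R. and Jafar, S. A. (2009). Interference alignment and the degrees of freedom of wireless X networks. *IEEE Transactions on Information Theory*, 55(9).

Cadambe, V. R., Jafar, S. A., and Wang, C. (2010). Interference alignment with asymmetric complex signaling: Settling the Høst-Madsen–Nosratinia conjecture. *IEEE Transactions on Information Theory*, 56(9).

Cardoso, L. S., Kobayashi, M., Ryan, Ø., and Debbah, M. (2008). Vandermonde frequency division multiplexing for cognitive radio. *IEEE Workshop on Signal Processing Advances in Wireless Communications*.

Forster, J. (2002). A linear lower bound on the unbounded error probabilistic communication complexity. *Journal of Computer and System Sciences*, 65(4).

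Jung, B. C., Park, D., and Shin, W.-Y. (2012). Opportunistic interference mitigation achieves optimal degrees-of-freedom in wireless multi-cell uplink networks. *IEEE Transactions on Communications*, 60(7).

Kempf, G. and Ness, L. (1979). The length of vectors in representation spaces. In *Algebraic Geometry*, Lecture Notes in Mathematics 732. Springer.

Li, C. T. and Özgür, A. (2016). Channel diversity needed for vector space interference alignment. *IEEE Transactions on Information Theory*, 62(4).

Liu, T. and Yang, C. (2013). On the feasibility of linear interference alignment for MIMO interference broadcast channels with constant coefficients. *IEEE Transactions on Signal Processing*, 61(9).

Lubotzky, A. and Zelmanov, E. (2008). Dimension expanders. *Journal of Algebra*, 319(2).

Maddah-Ali, M. A., Motahari, A. S., and Khandani, A. K. (2008). Communication over MIMO X channels: Interference alignment, decomposition, and performance analysis. *IEEE Transactions on Information Theory*, 54(8).

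Motahari, A. S., Oveis-Gharan, S., Maddah-Ali, M. A., and Khandani, A. K. (2014). Real interference alignment: Exploiting the potential of single antenna systems. *IEEE Transactions on Information Theory*, 60(8).

Razaviyayn, M., Lyubeznik, G., and Luo, Z.-Q. (2012). On the degrees of freedom achievable through interference alignment in a MIMO interference channel. *IEEE Transactions on Signal Processing*, 60(2).

Sridharan, G. and Yu, W. (2015). Degrees of freedom of MIMO cellular networks: Decomposition and linear beamforming design. *IEEE Transactions on Information Theory*, 61(6).

Suh, C. and Tse, D. (2008). Interference alignment for cellular networks. *Allerton Conference on Communication, Control, and Computing*.

Sun, R. and Luo, Z.-Q. (2015). Interference alignment using finite and dependent channel extensions: The single beam case. *IEEE Transactions on Information Theory*, 61(1).

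Varshamov, R. R. and Tenengolts, G. M. (1965). Codes which correct single asymmetric errors. *Avtomatika i Telemekhanika*, 26(2).

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Yetis, C. M., Gou, T., Jafar, S. A., and Kayran, A. H. (2010). On feasibility of interference alignment in MIMO interference networks. *IEEE Transactions on Signal Processing*, 58(9).
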